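\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Dreg}{\Delta^{\mathrm{reg}}}
\newcommand{\Did}{\Delta^{\mathrm{id}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Hyperbolic graph complements and cusped manifolds\\
with geodesic boundary of least volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
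\maketitle

\begin{abstract}
For every $g\geq2$ we find the least volume of a hyperbolic graph complement
in $S^3$ with one toric cusp and connected geodesic boundary of genus $g$.
More generally, consider the orientable hyperbolic $3$-manifolds with compact
geodesic boundary, Euler characteristic $1-g$ and at least $k$ cusps. We prove
that those of least volume are exactly the elements of the class $\calM_{g,k}$
of Frigerio, Martelli and Petronio, whenever this class is non-empty. The case
$k=0$ is a theorem of Miyamoto. In particular, the smallest orientable cusped
hyperbolic $3$-manifold with non-empty compact geodesic boundary is a knot
exterior in the handlebody of genus $2$, of volume $7.797\ldots$
\end{abstract}

\section{Preliminaries and statements}

Frigerio~\cite{Fri} constructed, for each $g\geq2$, a hyperbolic graph
$\Gamma_g\subset S^3$ made of a knot and a component of genus $g$. Its exterior
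has Heegaard genus $g+1$, and its volume grows linearly with $g$. In this paper
we determine exactly how small the volume of such a graph can be, by solving
the same problem for all manifolds with the given Euler characteristic and
number of cusps.

\paragraph{Conventions}
Manifolds are compact, connected and orientable. As in~\cite{Fri}, we call $M$
\emph{hyperbolic} when the complement of its boundary tori carries a complete
hyperbolic metric of finite volume with geodesic boundary, and we call a graph
in $S^3$ hyperbolic when its exterior is. The geodesic boundary $\Sigma$ is
compact, and we always assume it to be non-empty. We write $\chi(M)=1-g$. Thus
$g\geq2$, the area of $\Sigma$ is $4\pi(g-1)$, and $g$ is the genus of $\Sigma$
if $\Sigma$ is connected. The volumes of the regular ideal tetrahedron and
octahedron are $v_3=1.01494\ldots$ and $v_8=3.66386\ldots$

\paragraph{Manifolds of least volume}
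Let $\calM_{g,k}$ be the set of manifolds that are bounded by a surface of
genus $g$ and $k$ tori and have an ideal triangulation with $g+k$ tetrahedra.
Let $\Dreg$ denote the regular truncated tetrahedron with dihedral angle
$\beta$. Let $\Did$ denote the partially truncated tetrahedron with one ideal
vertex, angles $\pi/3$ along the edges at that vertex, and angle $\alpha$ along
the other three internal edges. For $0\leq k\leq g$ set
\begin{equation}\label{V:eq}
V_{g,k}=(g-k)\vol(\Dreg)+2k\vol(\Did),
\end{equation}
where $\alpha,\beta\in(0,\pi/3)$ solve
\[
\sin\alpha=\sqrt3\,\sin(\beta/2),\qquad k\alpha+(g-k)\beta=\pi/3 .
\]
We use the following results of Frigerio, Martelli and Petronio~\cite{FMP1}.
The set $\calM_{g,k}$ is non-empty if and only if $g>k$, or $g=k$ is even. Its
elements are hyperbolic of volume $V_{g,k}$, and they have Heegaard genus
$g+1$ relative to the splitting of the boundary into $\Sigma$ and the tori.
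Every element of $\calM_{g,1}$ is a knot exterior in the handlebody of genus
$g$, and $\calM_{2,1}$ has one element.

Our main result is proved in Section~\ref{proof:sec}.

\begin{teo}\label{main:teo}
Let $g\geq2$ and $0\leq k\leq g$. If $M$ is hyperbolic, $\chi(M)=1-g$, and $M$
has at least $k$ cusps, then
\[
\vol(M)\geq V_{g,k},
\]
and equality holds if and only if $M\in\calM_{g,k}$.
\end{teo}

\begin{cor}\label{small:cor}
Among hyperbolic manifolds with non-empty geodesic boundary and at least one
cusp, the element of $\calM_{2,1}$ is the only one of least volume. This volume
is $V_{2,1}=7.797\ldots$
\end{cor}

\paragraph{Graphs of least volume}
For the graphs considered in~\cite{Fri} we get the optimal statement.

\begin{cor}\label{graph:cor}
Let $g\geq2$, and let $\Gamma\subset S^3$ be a hyperbolic graph made of a knot
and a component with first Betti number $g$. The exterior of $\Gamma$ has
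volume at least
\[
V_{g,1}=v_8(g-1)+5v_3-\frac{\pi^2}{6g}+O(g^{-2}),
\]
with equality if and only if it lies in $\calM_{g,1}$. For every $g$ the bound
is attained by a graph whose second component is unknotted, with two vertices
and $g+1$ edges, and whose exterior has Heegaard genus $g+1$.
\end{cor}

\begin{rem}
\emph{For the graphs $\Gamma_g$, the ratio of the volume to $g$ tends to twice
the limit of $\vol(\Did)$ as $\alpha\to0$. This number is $5v_3=5.0747\ldots$
(the decimal value printed in the arXiv version of~\cite{Fri} is
$5.4199\ldots$). The graphs $\Gamma_g$ have only one exceptional slope, whereas
the minimizers have six~\cite{FMP1}.}
\end{rem}

\paragraph{Any number of cusps}
If $k>g$, or if $k=g$ is odd, then $\calM_{g,k}$ is empty and we do not
determine the least volume. The next bound holds with no restriction on $k$.

\begin{teo}\label{linear:teo}
A hyperbolic manifold $M$ with non-empty geodesic boundary and $k$ cusps
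satisfies $\vol(M)\geq v_8\,|\chi(M)|+(5v_3-v_8)\,k$. Neither coefficient can
be increased while the other is kept.
\end{teo}

\paragraph{Earlier work}
Kojima and Miyamoto~\cite{KM} found the smallest compact manifolds with
geodesic boundary. Miyamoto~\cite{Miy} proved the case $k=0$ of
Theorems~\ref{main:teo} and~\ref{linear:teo}. His bounds are the best general
ones that we know of, and they take no account of cusps. DeBlois and
Shalen~\cite{DS} improved them in genus $2$ under topological hypotheses, and
Petronio and Tocchet~\cite{PT} studied the volume contained in boundary collars
and cusp neighbourhoods. The manifold of Corollary~\ref{small:cor} appears in
the census~\cite{FMP2} of manifolds with at most four tetrahedra.
Nigomedyanov~\cite{Nig} recently showed that
$V_{g,k}=v_8(g-k)+5v_3k+O(1/g)$. What is new here is the lower bound for
$k\geq1$, together with its equality case.

Section~\ref{cut:sec} follows the cut locus method of Miyamoto, which derives
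from B\"or\"oczky's bound for ball packings~\cite{Bor}, but it keeps track of a
remainder term. In Section~\ref{cusp:sec} we show that each cusp contributes a
sharp amount to this remainder. There we also use a two-cusp version of a lemma
of Agol~\cite[Lemma~3.1]{Agol}. We prove it by a paradoxical decomposition in
the manner of Culler and Shalen~\cite{CS}, an approach that Agol suggested.

\section{Tetrahedra and return paths}\label{tetra:sec}

In this section we express $V_{g,k}$ as the minimum of a function of one
variable, and we reduce our results to two estimates.

\paragraph{The volume as a minimum}
For $r>0$ put $t=\tanh r$. From now on $\Dreg$ and $\Did$ are the tetrahedra
whose compact internal edges have length $2r$. The cosine rules give
\[
\tan\alpha=\sqrt3\,t,\qquad \tan(\beta/2)=t/\sqrt{1+2t^2}.
\]
So $\sin\alpha=\sqrt3\sin(\beta/2)$, both angles increase from $0$ to $\pi/3$,
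and $\alpha<\beta\leq2r$. Define
\[
A(r)=\vol(\Dreg)+6r\beta,\qquad B(r)=2\vol(\Did)+6r\alpha,\qquad J=B-A .
\]
By Schl\"afli's formula, $A'=6\beta$ and $B'=6\alpha$. The limits at $r=0$ are
$A(0)=v_8$ and $B(0)=5v_3$ (see~\cite{Nig}). Hence
\begin{equation}\label{J:eq}
J\leq 5v_3-v_8<1.411 .
\end{equation}
For $0\leq k\leq g$ the function
\[
L_{g,k}(r)=(g-k)A(r)+kB(r)-2\pi r
\]
is strictly convex. Its derivative vanishes where $k\alpha+(g-k)\beta=\pi/3$,
and its value there is~(\ref{V:eq}). Since $A\leq v_8+6r^2$ and
$B\leq5v_3+6r^2$, we get
\begin{equation}\label{min:eq}
V_{g,k}=\min_{r>0}L_{g,k}(r)\leq v_8(g-k)+5v_3k-\frac{\pi^2}{6g}.
\end{equation}

\paragraph{The two estimates}
A \emph{return path} is a geodesic arc meeting $\Sigma$ orthogonally at both
ends. Let $M$ be hyperbolic with $\chi(M)=1-g$.

\begin{prop}\label{main:prop}
Suppose that $M$ has at least $k$ cusps, that $0<\tanh r\leq1/2$, and that no
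return path is shorter than $2r$.
\begin{enumerate}
\item We have $\vol(M)\geq(g-1)A(r)+kJ(r)$.
\item If some return path has length $2r$, then
$\vol(M)\geq gA(r)+kJ(r)-2\pi r$, and equality implies $M\in\calM_{g,k}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{long:prop}
If no return path is shorter than $2\artanh(1/2)$, then $\vol(M)>9.78\,(g-1)$.
\end{prop}

\section{The cut locus of the boundary}\label{cut:sec}

This section proves Proposition~\ref{long:prop} and gives a lower bound for the
volume with an explicit remainder. Here and in Section~\ref{cusp:sec} we fix
$M$ and $r$ as in Proposition~\ref{main:prop}.

\paragraph{Notation}
For $n\geq2$ define $h_n>0$ by $\sinh^2h_n=((n-1)\cosh2r-1)/n$, so that
$h_2=r$. Set
\[
c=\cosh r,\quad w=\tanh h_3,\quad R=h_4,\quad u=\tanh R,\quad s=\sinh R,
\quad C=\cosh R .
\]
Then
\begin{equation}\label{const:eq}
w^2=\frac{1+3t^2}{4},\qquad u^2=\frac{1+2t^2}{3},\qquad C^2=\frac{3c^2}{2},
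\qquad s^2-\sinh^2h_3=\frac{C^2}{9}.
\end{equation}
With $b=1/\sqrt3$ we have $b<u\leq1/\sqrt2$. We also put
\[
a=\frac{A(r)}{4\pi},\qquad \eta=R-2a,\qquad \varepsilon=\frac{\eta}{C^2},
\qquad \lambda=\frac{u\eta C}{\sqrt2},
\]
\[
G(x)=\frac12\Big(\frac{x}{1-x^2}+\artanh x\Big),\qquad
\Phi(x)=\frac x2\,(\artanh x-2a).
\]
Note that $G(\tanh h)=\int_0^h\cosh^2$ and $\Phi'=G-a$, so $\Phi$ is strictly
convex on $[0,1)$. Moreover
\begin{equation}\label{const2:eq}
G(u)-a=\frac{C^2(u+\varepsilon)}2,\qquad
\lambda=\frac{\Phi(u)}{\sqrt{u^2-t^2}} .
\end{equation}

\paragraph{Boundary planes}
The universal cover $\widetilde M\subset\mathbb H^3$ is bounded by disjoint
geodesic planes at mutual distance at least $2r$. The word \emph{plane} will
refer to these. For a plane $H$, let $f_H$ be the hyperbolic sine of the signed
distance from $H$, taken positive inside $\widetilde M$.

\begin{lemma}\label{gram:lem}
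For $n\geq2$ distinct planes, the average of the functions $f_H$ has the form
$\nu\cosh d(\cdot,o)$, with $o\in\mathbb H^3$ and $\nu\geq\sinh h_n$. Equality
holds exactly when all mutual distances are $2r$. For two planes at distance
$\ell$ we have $\nu=\sinh(\ell/2)$.
\end{lemma}
\begin{proof}
In the hyperboloid model $f_H=\langle\cdot,v_H\rangle$, where
$\langle v_H,v_H\rangle=1$ and $\langle v_H,v_{H'}\rangle=-\cosh d(H,H')$. So
the average $v$ of these vectors has $\langle v,v\rangle\leq-\sinh^2h_n$. Take
$\nu^2=-\langle v,v\rangle$ and $o=-v/\nu$.
\end{proof}

For $x\in H$, let $x^h$ be the point at distance $h$ along the inward normal at
$x$. Let $H'$ be another plane, at distance $\ell$ from $H$, and let $q\in H$
be the foot of their common perpendicular. Put
\[
\tau=\tanh(\ell/2)\geq t,\qquad \psi_{H'}(x)=\tau\cosh d(x,q).
\]
From $f_{H'}(x^h)=\sinh\ell\cosh h\cosh d(x,q)-\cosh\ell\sinh h$ we see that
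$f_{H'}(x^h)\geq f_H(x^h)$ if and only if $\tanh h\leq\psi_{H'}(x)$. Therefore
Lemma~\ref{gram:lem}, with $n=3$ and $n=4$, shows:
\begin{equation}\label{overlap:eq}
\begin{array}{l}
\text{at each point of $H$, at most one of the $\psi_{H'}$ is less than $w$,}\\
\text{and at most two of them are less than $u$.}
\end{array}
\end{equation}
The function $\Psi=\min(1,\inf_{H'}\psi_{H'})$ descends to $\Sigma$. The normal
at $x$ meets the cut locus of $\Sigma$ at distance $\artanh\Psi(x)$, so
\begin{equation}\label{vol:eq}
\vol(M)=\int_\Sigma G(\Psi).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{long:prop}]
Take $t=1/2$, so that $w=\sqrt7/4$. The discs $\{\psi_{H'}<w\}$ are disjoint,
and $\Psi=\psi_{H'}$ on each of them. The mean of $G(\Psi)$ on such a disc is
the mean of $G$ on $[\tau,w]$. Outside the discs $G(\Psi)\geq G(w)$. Since $G$
is increasing,
\[
\frac{\vol(M)}{4\pi(g-1)}\geq\frac1{w-t}\int_t^wG
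=\frac{w\artanh w-t\artanh t}{2(w-t)}=0.7787\ldots\qedhere
\]
\end{proof}

\paragraph{Discs, cells and chords}
From now on a \emph{disc} is a non-empty set $D=\{\psi_{H'}<u\}\subset H$, and
we write $\psi=\psi_{H'}$. Its \emph{cell} is the part of $D$ where
$\Psi=\psi$. The cells tile $\{\Psi<u\}$. We call $D$ \emph{wide} if $\tau<w$.

The cell of a wide disc is obtained by removing the half-planes
$\{\psi_{H''}<\psi\}$. By~(\ref{overlap:eq}), these cut from $D$ pairwise
disjoint circular segments that miss the centre $q$, and $\psi\geq w$ on their
chords. So the boundary of the cell consists of \emph{chords} and of arcs of
$\partial D$, which we call \emph{free arcs}. On a free arc $\Psi=u$.

In polar coordinates about $q$, the integral over the sector subtended by any
part of this boundary is
\begin{equation}\label{polar:eq}
\int(G(\psi)-a)=\frac1\tau\int\big(\Phi(\psi)-\Phi(\tau)\big)\,d\theta ,
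\end{equation}
where on the right $\psi$ is evaluated on the boundary.

Let $w'\in[w,u)$ be the value of $\psi$ at the midpoint of a chord. At distance
$l$ from the midpoint we have $\psi=w'\cosh l$ and
$d\theta=\tau\sqrt{w'^2-\tau^2}\,dl/(\psi^2-\tau^2)$. We parametrize half of
the chord by $\sigma\in[0,1]$, with $w'\sinh l=\sigma\sqrt{u^2-w'^2}$. Then
\begin{equation}\label{chord:eq}
\psi^2=w'^2+\sigma^2(u^2-w'^2),\qquad
d\theta=\mathrm{const}\cdot\frac{d\sigma}{\psi\,(\psi^2-\tau^2)},
\end{equation}
with a positive constant. We call the chord \emph{tight} if $\tau=t$ and
$w'=w$, and in that case we write $\psi_0(\sigma)$ for $\psi$.

Half of a tight chord spans with $q$ a \emph{tight triangle}. This is one sixth
of a truncation triangle of $\Dreg$, and its angles are $\beta/2,\pi/2,\pi/3$.
The solid $\{x^h:\tanh h\leq\psi(x)\}$ over it is one of the $24$ barycentric
pieces of $\Dreg$.

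\begin{lemma}\label{eta:lem}
We have $\int\Phi(\psi_0)\,d\theta=0$ along a tight chord. Moreover
$a<h_3<2a<R$ and $1/(27u)\leq\eta<1/8$.
\end{lemma}
\begin{proof}
Apply~(\ref{polar:eq}) to a tight triangle. As $-\Phi(t)/t=a-r/2$, we get
\[
\frac{\vol(\Dreg)}{24}-a\Big(\frac\pi6-\frac\beta2\Big)
=\frac1t\int\Phi(\psi_0)\,d\theta+\Big(a-\frac r2\Big)\frac\beta2 .
\]
The integral vanishes because $4\pi a=\vol(\Dreg)+6r\beta$.

Now $\psi_0^2-t^2=(1-t^2)(3+\sigma^2)/12$. So by~(\ref{chord:eq}), $2a$ is the
mean of $\artanh\psi_0$ with weight $1/(3+\sigma^2)$. Hence $h_3<2a<R$, and
\[
\eta<R-h_3\leq\frac{u-w}{1-u^2}=\frac1{8(u+w)}<\frac18 .
\]
Since $h_3>1/2$, this also gives $2a<2h_3$. Finally, the weight and
$R-\artanh\psi_0$ are both decreasing in $\sigma$. By Chebyshev's integral
inequality,
\[
\eta\geq\int_0^1(R-\artanh\psi_0)\,d\sigma
\geq\int_0^1\frac{u^2-\psi_0^2}{2u(1-w^2)}\,d\sigma
=\int_0^1\frac{1-\sigma^2}{18u}\,d\sigma=\frac1{27u}.\qedhere
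\]
\end{proof}

In particular $\Phi(\tau)<0$ for every wide disc.

\begin{lemma}\label{chord:lem}
Along any chord of a wide disc, $\int(\Phi(\psi)-\Phi(\tau))\,d\theta>0$. If
$\tau=t$ then also $\int\Phi(\psi)\,d\theta\geq0$, with equality only for a
tight chord.
\end{lemma}
\begin{proof}
Put $S=(\Phi(\psi)-\Phi(\tau))/(\psi-\tau)$ for the first statement and
$S=\Phi(\psi)/(\psi-t)$ for the second. By~(\ref{chord:eq}) we need the sign of
$\int_0^1S\,d\sigma/(\psi(\psi+\tau))$.

Let $S_0=\Phi(\psi_0)/(\psi_0-t)$. We have $\psi\geq\psi_0$, $\tau\geq t$ and
$\Phi(t)<0$, so convexity of $\Phi$ gives $S\geq S_0$. For $\sigma<1$ this is
strict, except in the second statement when the chord is tight.

The difference $\psi^2-\psi_0^2=(1-\sigma^2)(w'^2-w^2)$ is non-increasing,
while $\psi$ and $\psi_0$ increase. So $\psi-\psi_0$ is non-increasing, and
\[
\kappa(\sigma)=\frac{\psi_0(\psi_0+t)}{\psi(\psi+\tau)}
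\]
is non-decreasing. The function $S_0$ changes sign once, from negative to
positive, say at $\sigma_0$. Therefore, by Lemma~\ref{eta:lem},
\[
\int_0^1\frac{S\,d\sigma}{\psi(\psi+\tau)}
\geq\int_0^1\frac{\kappa\,S_0\,d\sigma}{\psi_0(\psi_0+t)}
\geq\kappa(\sigma_0)\int_0^1\frac{S_0\,d\sigma}{\psi_0(\psi_0+t)}=0.\qedhere
\]
\end{proof}

\paragraph{The remainder}
Let $W\subset\widetilde M$ be the set of points at distance more than $R$ from
every plane, and let $U=\{\Psi>u\}\subset\partial\widetilde M$. Define a
measure $\mu$ on $\widetilde M$ as the sum of:
\begin{itemize}
\item the volume on $W$;
\item the image under $x\mapsto x^R$ of $G(u)-a$ times the area on $U$;
\item the image under $x\mapsto x^R$ of $\lambda$ times the length on the free
arcs of the wide discs of all planes.
\end{itemize}
This measure is positive and invariant under $\pi_1(M)$, so it descends to $M$.

In case (2) of Proposition~\ref{main:prop} we choose one return path of length
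$2r$, we \emph{mark} the discs determined by its lifts, and we put $\iota=1$.
There are then two marked cells in $\Sigma$, one for each end of the path. In
case (1) we mark nothing and put $\iota=0$.

\begin{prop}\label{remainder:prop}
We have $\vol(M)\geq(g-1)A+\iota\,(A-2\pi r)+\mu(M)$. If equality holds, every
cell of positive area is marked and every chord is tight.
\end{prop}
\begin{proof}
By~(\ref{vol:eq}), $\vol(M)-(g-1)A=\int_\Sigma(G(\Psi)-a)$. The integral over
the image of $U$ is the mass of the first two parts of $\mu$. It remains to
examine the cells. On the cell of a disc that is not wide,
$G(\psi)\geq\artanh\psi\geq h_3>a$.

On a wide cell we use~(\ref{polar:eq}). The length element of a free arc is
$\sqrt{u^2-\tau^2}\,d\theta/\tau$. If the cell is unmarked, each chord
contributes a positive amount by Lemma~\ref{chord:lem}. Each free arc
contributes its length times
\[
\frac{\Phi(u)-\Phi(\tau)}{\sqrt{u^2-\tau^2}}>\frac{\Phi(u)}{\sqrt{u^2-t^2}}
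=\lambda .
\]
If the cell is marked, the integral is
\[
\frac{A-2\pi r}2+\frac1t\oint\Phi(\psi)\,d\theta .
\]
In the last term the free arcs contribute exactly $\lambda$ times their length.
By Lemma~\ref{chord:lem} each chord contributes a non-negative amount, which
vanishes only if the chord is tight.
\end{proof}

\section{The contribution of a cusp}\label{cusp:sec}

We now show that every cusp carries $\mu$-mass at least $J$. We first find
disjoint horoballs of definite size. We then treat separately the cusps whose
horoball comes close to the boundary and those whose horoball does not.

\paragraph{Disjoint horoballs}
The group $\calG=\pi_1(M)$ is a geometrically finite Kleinian group with
non-empty domain of discontinuity $\Omega$. For a parabolic fixed point $\xi$,
with stabilizer $\Lambda\cong\mathbb Z^2$, let $\calO_\xi\subset\mathbb H^3$ be
the open horoball at $\xi$ such that $\partial\calO_\xi/\Lambda$ has area
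$\pi$. We do not claim that it lies in $\widetilde M$.

\begin{lemma}\label{horo:lem}
The horoballs $\calO_\xi$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $\xi\neq\xi'$ have stabilizers $\Lambda$ and $\Lambda'$. We first show that
these generate their free product. If $\xi'=\gamma\xi$ with $\gamma\in\calG$,
put $n=1$ and map $\mathcal F=\Lambda*\mathbb Z$ to $\calG$ by sending the
generator of $\mathbb Z$ to $\gamma$. Otherwise put $n=2$ and map
$\mathcal F=\Lambda*\Lambda'$ to $\calG$. It suffices to prove that this map is
injective.

Its image $\calG_0$ is non-elementary and has infinite covolume. Take a compact
core $N$ of $\mathbb H^3/\calG_0$ whose boundary includes the $n$ cusp tori
corresponding to the $\mathbb Z^2$ factors~\cite{McC}. Then $N$ is aspherical
and has a boundary component of genus at least $2$. So $\chi(N)\leq-1$, and the
$n$ tori are independent in $H_2(N;\mathbb Q)$. This gives
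$b_1(N)\geq b_2(N)+2\geq n+2$. As $\calG_0$ has $n+2$ generators, both
inequalities are equalities. Thus $\mathcal F\to\calG_0$ is bijective on
$H_1(\,\cdot\,;\mathbb Q)$ and onto on $H_2(\,\cdot\,;\mathbb Q)$. By
Stallings' theorem~\cite{Sta}, its kernel lies in every term of the rational
lower central series of $\mathcal F$. The right-angled Artin group $\mathcal F$
is residually torsion-free nilpotent~\cite{DK}, so the kernel is trivial.

Now choose tangent horoballs at $\xi$ and $\xi'$, with quotient areas $T$ and
$T'$. Normalize so that $\xi=\infty$, $\xi'=0$, and the first horosphere is at
height $1$. Let $\Omega_0$ be a Borel fundamental set for $\Lambda*\Lambda'$ on
$\Omega$. Let $Y$ be the union of the translates of $\Omega_0$ by the reduced
words that begin with a letter of $\Lambda$, and let $Y'=\Omega\setminus Y$.
The $\Lambda$-translates of $Y'$ are pairwise disjoint, and so are the
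$\Lambda'$-translates of $Y$. The map $\zeta\mapsto1/\zeta$ interchanges the
two horoballs, and $\Omega$ has full measure in $\mathbb C$~\cite{Ahl}. Hence
\[
T+T'\geq\int_{Y'}1+\int_Y|\zeta|^{-4}
\geq\int_{\mathbb C}\min(1,|\zeta|^{-4})=2\pi .
\]
If $\calO_\xi$ met $\calO_{\xi'}$, shrinking both until they are tangent would
give $T+T'<2\pi$.
\end{proof}

\paragraph{The view from a cusp}
Fix a cusp, and place it at $\infty$ in the half-space model with coordinates
$(\zeta,z)$. Write $\Lambda$ for its stabilizer and $\calO=\calO_\infty$. Since
$\Sigma$ is compact, every plane $H$ is a hemisphere, say with centre $\zeta_H$
and radius $\rho$, and
\[
f_H=\frac{|\zeta-\zeta_H|^2+z^2-\rho^2}{2\rho z}.
\]
If two planes have radii $\rho,\rho'$ and their centres are at distance $d$,
then
\begin{equation}\label{apart:eq}
d^2\geq(\rho-\rho')^2+4c^2\rho\rho' .
\end{equation}

The set $N_H=\{f_H<s\}$ is cut out by a Euclidean ball of radius $P=C\rho$
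centred at height $uP$. We identify $H$ with the sphere $S_H=\{f_H=s\}$ by
$x\mapsto x^R$, which multiplies lengths by $C$. The disc determined by $H'$
becomes $S_H\cap N_{H'}$. We use coordinates $(y,\theta)$ on $S_H$, with
\[
\zeta=\zeta_H+P\sqrt{1-y^2}\,e^{i\theta},\qquad z=P(u+y).
\]
Unless otherwise stated, lengths and areas are those of $H$. The area form is
$dy\,d\theta/(C^2(u+y)^2)$.

Suppose that the vertical half-lines above a part of $U\cap S_H$ lie in $W$.
The volume above that part is $\int y\,dy\,d\theta/(2(u+y)^2)$.
By~(\ref{const2:eq}), that part and the half-lines together carry the mass
\begin{equation}\label{omega:eq}
\int\omega=\int\frac{u+\varepsilon+y}{2(u+y)^2}\,dy\,d\theta,
\qquad\text{where }\ \omega=\frac{C^2(u+\varepsilon+y)}2 .
\end{equation}

The hemispheres bound disjoint discs and $\mathbb C/\Lambda$ is compact, so
there is a plane $H$ of largest radius. We call it the \emph{top plane}, and we
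normalize it to have $\rho=1$ and $\zeta_H=0$. Its \emph{cap} is
\[
K=\{y>1/3\}=S_H\cap\{z>z_0\},\qquad z_0=C(u+1/3)=s+C/3 .
\]
The rim $\partial K$ lies at $|\zeta|=L$, where $L=2c/\sqrt3$. All the balls
$N_{H'}$ have centres at height at most $s<z_0$. So the vertical half-lines
above $K\cap U$ lie in $W$.

\begin{lemma}\label{cap:lem}
\begin{enumerate}
\item The discs that meet $K$ are wide, and their intersections with $K$ are
pairwise disjoint.
\item Each such disc is given by $\zeta\cdot e>X(z)$, where $e$ is a unit
vector, $X$ is non-decreasing, and $X(z_0)=L\cos\varphi$ with
$0<\varphi\leq\pi/6$. If $\varphi=\pi/6$, the disc comes from the plane of
radius $1$ centred at $2c\,e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma~\ref{gram:lem} to some planes of radii $\rho_i\leq1$. Letting
$z\to\infty$ shows that $\nu/z(o)$ is the average of the $1/\rho_i$, so
$z(o)\leq\nu$. The ball $\{\nu\cosh d(\cdot,o)\leq s\}$ therefore lies in
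$\{z\leq s+\sqrt{s^2-\nu^2}\}$. By~(\ref{const:eq}), it can contain a point
above height $z_0$ only if $\nu<\sinh h_3$. This is impossible for three
planes, and for two planes it means $\tau<w$.

(2) Let $H'$ have radius $\rho\leq1$ and centre $d\,e$. On $S_H$ we have
$|\zeta|^2+z^2=1+2sz$, so $f_{H'}<s$ reads
\[
\zeta\cdot e>X(z)=\frac{d^2+(1-\rho)(1+\rho+2sz)}{2d}.
\]
Since the disc meets $K$, we have $X(z_0)<L$. Also
$1+\rho+2sz_0>1+2s^2=3c^2-1\geq2c^2$. Together with~(\ref{apart:eq}) this gives
\[
4d\,X(z_0)\geq2d^2+4c^2(1-\rho)\geq d^2+4c^2\geq4dc .
\]
So $X(z_0)\geq c=L\cos(\pi/6)$, and equality forces $\rho=1$ and $d=2c$.
\end{proof}

We call $K\cap\partial D$ the \emph{crease} of $D$. By the lemma, creases lie
in free arcs of wide discs. They also lie in $\{|\zeta|\geq c\}$, that is, in
$\{y\leq b\}$.

\paragraph{The mass over the cap}
Put
\[
\mu_K=\int_{K\cap U}\omega+\lambda\sum_D\len(K\cap\partial D).
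\]
This mass is carried by $\{z>z_0\}$. Since $\Lambda$ acts freely on the planes,
\begin{equation}\label{muK:eq}
\mu\big(\{z>z_0\}/\Lambda\big)\geq\mu_K .
\end{equation}
We call the arrangement \emph{regular} if six discs meet $K$, all with
$\varphi=\pi/6$.

\begin{prop}\label{hex:prop}
We have $\mu_K\geq J$, with equality exactly for the regular arrangement.
\end{prop}
\begin{proof}
\emph{Step 1: the regular arrangement.} The centres of the six discs span a
hexagon $Q\subset H$. It is the union of six truncation triangles of copies of
$\Did$, and its area is $4\pi-12\alpha$. The solid
$\{x^h:\tanh h\leq\Psi(x)\}$ over $Q$ consists of twelve of the pieces into
which $\Did$ is cut by its three planes of symmetry. So it has volume
$2\vol(\Did)$. Apart from $K\cap U$, the hexagon consists of six sectors of
angle $2\alpha$. Each is made of two tight triangles and the circular sector
over a crease. By~(\ref{polar:eq}) and Lemma~\ref{eta:lem},
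\[
2\vol(\Did)-a(4\pi-12\alpha)=\mu_K+12\alpha\,(a-r/2).
\]
Thus $\mu_K=B-A=J$.

\emph{Step 2: the loss of a disc.} For a disc $D$ meeting $K$, set $Z=K\cap D$
and
\[
\loss(D)=\int_Z\omega-\lambda\len(K\cap\partial D),
\qquad\text{so that}\qquad \mu_K=\int_K\omega-\sum_D\loss(D).
\]
Let $D_0$ be the disc that a plane of radius $1$ centred at $2c\,e$ would
determine, where $e$ is the vector associated with $D$. Then
$Z_0=K\cap D_0=K\cap\{\zeta\cdot e>c\}$ contains $Z$. By Step~1,
$6\loss(D_0)=\int_K\omega-J$. This number is positive by~(\ref{J:eq}), because
\[
\int_K\omega>\pi\log\frac{1+u}{u+1/3}
\geq\pi\log\frac{1+1/\sqrt2}{1/\sqrt2+1/3}>1.55 .
\]
The discs meet the rim in disjoint arcs of angles $2\varphi$, so
$\sum\varphi\leq\pi$. It is therefore enough to prove
\begin{equation}\label{loss:eq}
\loss(D)\leq\frac{6\varphi}\pi\,\loss(D_0),
\end{equation}
with strict inequality when $\varphi<\pi/6$.

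\emph{Step 3: proof of~(\ref{loss:eq}).} Use polar coordinates
$(\varrho,\theta)$ on $H$ about the centre $p$ of $K$, with $\theta=0$ in the
direction $e$. Let $\delta$ be the distance from the centre of $D_0$, and let
$\delta_0=\delta(p)$. The bisector of $H$ and the plane defining $D_0$ passes
through $\infty$, so $t\cosh\delta_0=1$. On $S_H$ we have
$1/z=C\cosh\varrho-s$. So the radius $\varrho_0$ of $K$ satisfies
\[
\cosh\varrho_0=\frac{3+u}{3u+1}<\frac43,\qquad\text{while}\qquad
\cosh\delta_0\geq2 .
\]
Hence $\delta>1/2$ on $K$. Since $\eta<1/8$, we have $\omega>uC/2>5\lambda$. It
follows that $\omega-\lambda\coth\delta>0$ on $K$.

The unit vector field $\nabla\delta$ has divergence $\coth\delta$. By the
divergence theorem on $Z$,
\[
\len(K\cap\partial D)\geq\int_Z\coth\delta
+\sinh\varrho_0\int_{-\varphi}^{\varphi}j(\theta)\,d\theta ,
\]
where $j$ is the value on the rim of
\[
-\frac{\partial\delta}{\partial\varrho}
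=\frac{\cosh\delta_0-\cosh\varrho_0\cosh\delta}{\sinh\varrho_0\sinh\delta}.
\]
For $D_0$ this is an equality, as $\nabla\delta$ is the outer normal of $D_0$.
Thus
\begin{equation}\label{flux:eq}
\loss(D)\leq\int_Z(\omega-\lambda\coth\delta)
-\lambda\sinh\varrho_0\int_{-\varphi}^{\varphi}j\,d\theta ,
\end{equation}
again with equality for $D_0$.

We compare the two terms with those for $D_0$. Because $\delta_0>\varrho_0$,
the expression for $j$ decreases with $\delta$, and $\delta$ increases with
$|\theta|$. So the mean of $j$ on $[-\varphi,\varphi]$ is at least its mean on
$[-\pi/6,\pi/6]$.

For the first term, consider the map
$(\varrho,\theta)\mapsto(\varrho,\pi\theta/(6\varphi))$. By
Lemma~\ref{cap:lem}, $|\zeta|\cos\theta>L\cos\varphi$ on $Z$. For fixed
$x\in[0,1)$ the ratio $\cos\varphi/\cos(x\varphi)$ decreases with $\varphi$.
Hence the map sends $Z$ into $Z_0$. It multiplies areas by $\pi/(6\varphi)$,
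preserves $\omega$, and does not decrease $\delta$. The integrand is positive,
so
\[
\int_Z(\omega-\lambda\coth\delta)
\leq\frac{6\varphi}\pi\int_{Z_0}(\omega-\lambda\coth\delta).
\]
If $\varphi<\pi/6$, the image misses a neighbourhood of the midpoint of the
crease of $D_0$, and the inequality is strict. With~(\ref{flux:eq}) this
proves~(\ref{loss:eq}).
\end{proof}

\paragraph{Cusps far from the boundary}
If $\calO$ contains $\{z>z_0\}$, then~(\ref{muK:eq}) and
Proposition~\ref{hex:prop} give $\mu(\calO/\Lambda)\geq J$. In the other case
we use the area of $\partial\calO/\Lambda$.

\begin{prop}\label{far:prop}
If $\calO$ does not contain $\{z>z_0\}$, then $\mu(\calO/\Lambda)>1.43>J$.
\end{prop}
\begin{proof}
Rescale so that $\calO=\{z>1\}$. Then $\mathbb C/\Lambda$ has area $\pi$. For
each plane put $m=P^2$, so that
\[
m<(u+1/3)^{-2}<1.21 .
\]
A vertical line coming down from $\infty$ either stays in $W$ until height $1$,
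or first meets some $S_H$ at a point with $y>1/3$. Lines of the first kind
carry mass $1/2$ per unit of Euclidean area. The projection of $S_H$ to
$\mathbb C$ has area form $m\,y\,dy\,d\theta$. So~(\ref{omega:eq}) gives
\[
\mu(\calO/\Lambda)=\frac\pi2-\sum_H\df(H),
\]
where the sum runs over the $\Lambda$-orbits of planes and
\[
\df(H)=\frac12\int_{S_H\cap U\cap\calO}\gamma_m(y)\,dy\,d\theta-\lambda l_H,
\qquad
\gamma_m(y)=my-\frac1{u+y}-\frac{\varepsilon}{(u+y)^2}.
\]
Here $l_H$ is the length of the free arcs of wide discs in $S_H\cap\calO$. We
will show that $\sum\df(H)<0.0431\,\pi$, which proves the statement.

\emph{Step 1: any plane.} Put $m_*=1/(1+u)>0.585$, and call $H$ \emph{large} if
$m>m_*$. Since $\gamma_m(y)\leq my-m_*$, we have $\df(H)\leq0$ unless $H$ is
large, and then
\begin{equation}\label{any:eq}
\df(H)\leq\pi\,\frac{(m-m_*)^2}{2m}.
\end{equation}

\emph{Step 2: the top plane.} We claim that
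\begin{equation}\label{top:eq}
\df(H)\leq\pi\max(0,E),\qquad
E=\frac m3-\log\frac{1+u}{u+b}-\frac{\sqrt3-1}{27u}.
\end{equation}
By Lemma~\ref{cap:lem}, a meridian $\{\theta=\mathrm{const}\}$ that meets
$\calO$ intersects $U\cap\calO$ in an interval $y_\theta<y\leq1$. This interval
ends on $\partial\calO$ or on a crease.

Suppose it ends on $\partial\calO$. Then $m=(u+y_\theta)^{-2}$, and
$\int_{y_\theta}^1\gamma_m\leq F(y_\theta)$, where
\[
F(y)=\frac{1-y^2}{2(u+y)^2}-\log\frac{1+u}{u+y},\qquad
F'(y)=\frac{y^2+uy+u^2-1}{(u+y)^3}.
\]
The numerator of $F'$ increases and $F(1)=0$, so $F\leq\max(0,F(1/3))$ on
$[1/3,1]$. The derivative of $F(1/3)$ with respect to $u$ is negative, because
$3(u+1/3)^2<4(1+u)$. At $u=b$ we have $F(1/3)=0.5358\ldots-0.5493\ldots<0$. So
these meridians make no positive contribution to $\df(H)$.

Suppose it ends on a crease, so that $y_\theta\leq b$. The function $\gamma_m$
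is increasing, and $\gamma_m(b)<0$ because $(u+1/3)^2>b(u+b)$. Thus
\[
\int_{y_\theta}^1\gamma_m\leq\int_b^1\gamma_m
=\frac m3-\log\frac{1+u}{u+b}-\eta\,\frac{(1-b)(1-u)}{u+b}.
\]
Along a crease, $\lambda$ times the length element is at least
\[
\frac\lambda C\cdot\frac{\sqrt{1-y^2}}{u+y}\,|d\theta|
\geq\frac{bu\eta}{u+b}\,|d\theta| .
\]
Now $(1-b)(1-u)+2bu=(\sqrt3-1)(u+b)$ and $\eta\geq1/(27u)$. So these meridians
contribute at most $E/2$ per unit of angle. This proves~(\ref{top:eq}).

Replacing $m$ by $(u+1/3)^{-2}$ increases $E$. The resulting function of
$u\in[b,1/\sqrt2]$ has derivative
\[
-\frac2{3(u+1/3)^3}+\frac{1-b}{(1+u)(u+b)}+\frac{\sqrt3-1}{27u^2}
<-0.59+0.24+0.09<0 .
\]
Its value at $u=b$ is $0.40192\ldots-0.31190\ldots-0.04696\ldots<0.0431$. So we
are done if there is at most one orbit of large planes.

\emph{Step 3: several large planes.} Let $P,P'$ be the radii of the balls of
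two large planes. Their ratio is less than $3/2$, so
$(P+P')^2\leq\frac{25}6PP'$. By~(\ref{apart:eq}),
\[
d^2\geq\tfrac83PP'\geq\tfrac{16}{25}(P+P')^2 .
\]
Hence the Euclidean discs of radius $4P/5$ about the centres of the large
planes have disjoint interiors. Comparing areas in $\mathbb C/\Lambda$ gives
$\sum m\leq25/16$, the sum being over the large orbits. Since $3m_*>25/16$,
there are at most two of them. Suppose there are two. The top plane has
$m<25/16-0.585<0.978$, so
\[
E<0.326-0.284-0.038=0.004 .
\]
The other plane has $m\leq25/32$, so its deficit is less than $0.025\,\pi$
by~(\ref{any:eq}). The sum is again less than $0.0431\,\pi$.
\end{proof}

\section{Minimal volumes}\label{proof:sec}

\paragraph{Proof of Proposition~\ref{main:prop}}
Choose $k$ cusps. Their horoballs are disjoint by Lemma~\ref{horo:lem}, and
each carries mass at least $J$ by Propositions~\ref{hex:prop}
and~\ref{far:prop}. So $\mu(M)\geq kJ$, and both inequalities follow from
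Proposition~\ref{remainder:prop}.

Suppose that equality holds in (2). Then the only cells are the two marked
ones, and all chords are tight. At each chosen cusp the arrangement is regular,
and $\mu$ has no mass besides the $k$ terms $\mu_K$. This has three
consequences:
\begin{itemize}
\item $M$ has no other cusp.
\item The image of $U$ in $\Sigma$ consists of the $k$ regions $K\cap U$, and
the free arcs are the creases that bound them.
\item At each cusp the planes of largest radius form one $\Lambda$-orbit. So
$\Lambda$ is the hexagonal lattice with shortest vector of length $2c$.
\end{itemize}
It follows that $\Sigma$ is tiled by $k$ copies of the hexagon $Q$ and by tight
triangles. The solids over the hexagons assemble into two copies of $\Did$ at
each cusp.

Take a tight triangle outside the hexagons. At its vertex $x$ with $\psi(x)=u$,
two chords meet. So $x^R$ is at distance $R$ from four planes. By
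Lemma~\ref{gram:lem} these planes truncate a copy of $\Dreg$ centred at $x^R$.
The solids over the remaining triangles therefore assemble into some number $n$
of copies of $\Dreg$.

Each chord determines three planes at mutual distance $2r$. The two tetrahedra
at its ends meet along the right-angled hexagon spanned by these planes. So we
have an ideal triangulation of $M$ with $n+2k$ tetrahedra, whose only compact
edge is the marked return path. The angle around this edge and the area of
$\Sigma$ give
\[
6n\beta+6k\alpha=2\pi,\qquad
n(4\pi-12\beta)+k(4\pi-12\alpha)=4\pi(g-1).
\]
Hence $n=g-k$, and there are $g+k$ tetrahedra.

Finally, every component of $\Sigma$ contains an end of the marked path. If
there were two components, each of the three compact edges of a face would join
different components, which is impossible. So $\Sigma$ is connected of genus
$g$, and $M\in\calM_{g,k}$.\qed

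\paragraph{Proof of Theorem~\ref{main:teo}}
Let $2r$ be the length of a shortest return path. If $\tanh r\leq1/2$,
Proposition~\ref{main:prop}(2) and~(\ref{min:eq}) give
\[
\vol(M)\geq L_{g,k}(r)\geq V_{g,k},
\]
and equality implies $M\in\calM_{g,k}$. If $\tanh r>1/2$,
Proposition~\ref{long:prop} and~(\ref{min:eq}) give
\[
\vol(M)>9.78\,(g-1)>5v_3g-\frac{\pi^2}{6g}\geq V_{g,k}.
\]
The middle inequality reads $9.78>9.32\ldots$ for $g=2$, and it is clear for
$g\geq3$. Conversely, the elements of $\calM_{g,k}$ have volume $V_{g,k}$
by~\cite{FMP1}.\qed

\paragraph{Proof of the corollaries}
Since $L_{g+1,1}=L_{g,1}+A$, the number $V_{g,1}$ increases strictly with $g$.
This gives Corollary~\ref{small:cor}.

The bound and the equality case in Corollary~\ref{graph:cor} are
Theorem~\ref{main:teo} with $k=1$. The expansion follows from~(\ref{min:eq}):
we have $A=v_8+6r^2+O(r^4)$ and $B=5v_3+3\sqrt3\,r^2+O(r^4)$, and the minimum
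occurs at $r=O(1/g)$. To attain the bound, view an element of $\calM_{g,1}$ as
a knot exterior in a handlebody, and embed the handlebody in $S^3$ in the
standard way. The complementary handlebody is a regular neighbourhood of an
unknotted graph with two vertices and $g+1$ edges.\qed

\paragraph{Proof of Theorem~\ref{linear:teo}}
Let $r\to0$ in Proposition~\ref{main:prop}(1). By~(\ref{min:eq}), the volume of
an element of $\calM_{g,k}$ exceeds the resulting bound by less than $v_8$.
Taking $k=g-1$ and letting $g\to\infty$ shows that neither coefficient can be
increased.\qed

\end{document}
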